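\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\ex}{ex}

\title{Sharp balanced supersaturation and Tur\'an numbers\\ of some degenerate hypergraphs in random hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsten and Tran proved that a graph with many more than $n^{1+1/b}$ edges contains a large, evenly distributed family of copies of the theta graph $\theta_{a,b}$. We strengthen their theorem, for all $a,b\ge2$, to the form predicted by the random Tur\'an problem. For $a,b\ge 3$ such a result was known only when $a\ge100$. We also prove a container theorem with smaller fingerprints than the usual iteration gives. Together these results determine $\ex(G(n,p),\theta_{a,b})$ up to a constant factor in the whole `flat' range of $p$, apart from a factor $n^{\e}$ at its upper end. For even cycles, this closes the polylogarithmic gap between the bounds of Kohayakawa--Kreuter--Steger and Morris--Saxton in that range. We obtain the same conclusion for complete $r$-partite $r$-graphs and, in a shorter range, for all strictly balanced Sidorenko hypergraphs.
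\end{abstract}

\section{Introduction}
\subsection{Supersaturation theorems}
The \emph{theta graph} $\theta_{a,b}$ is the union of $a$ internally disjoint paths of length $b$, called its \emph{branches}, between two vertices. Thus $\theta_{2,b}=C_{2b}$. Faudree and Simonovits \cite{FS} showed that $\ex(n,\theta_{a,b})=O(n^{1+1/b})$. A supersaturation theorem counts the copies of a graph that must appear above such a bound. A \emph{balanced} supersaturation theorem also requires that no set of edges lies in too many of the chosen copies. This is what is needed to apply the container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}.

Morris and Saxton \cite{MS} proved such theorems for even cycles and complete bipartite graphs, and Corsten and Tran \cite{CT} for theta graphs and complete $r$-partite $r$-graphs. Results for general $r$-partite $r$-graphs followed in the work of Ferber, McKinley and Samotij \cite{FMS} and Jiang and Longbrake \cite{JL}. For counting $H$-free graphs a fairly weak form of balance suffices. The Tur\'an problem in random graphs, however, is sensitive to the exact degree bounds.

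\subsection{$H$-free subgraphs of random hypergraphs}
Write $\ex(G,H)$ for the largest number of edges in an $H$-free subgraph of $G$, and $G^{(r)}(n,p)$ for the binomial random $r$-graph. For a set $\si$ of edges, $v(\si)$ is the number of vertices it covers. If $H$ is an $r$-graph with $h$ vertices, none isolated, and $s\ge3$ edges, we put
\[
\lambda=\frac{h-r}{s-1},\qquad p_0=n^{-\lambda},\qquad m_0=n^{r-\lambda}.
\]
We call $H$ \emph{strictly balanced} if $v(\si)-r>\lambda(|\si|-1)$ for all $\si\subset E(H)$ with $2\le|\si|<s$.

McKinley and Spiro \cite{McS} conjectured that for a bipartite graph the random Tur\'an number stays within a polylogarithmic factor of its value at the threshold throughout a polynomial range of $p$, the \emph{flat range}. For $\theta_{a,b}$ this range should end at $p_1=n^{-(b-1)/(ab-1)}$, and well beyond $p_1$ the upper bound $O(p^{1/b}n^{1+1/b})$ should hold. Morris and Saxton \cite{MS} proved these bounds for $a=2$ and for $b=2$, and McKinley and Spiro \cite{McS} proved them for $a\ge100$. In the flat range, these results leave a polylogarithmic gap. The exact order was found for even cycles by Kohayakawa, Kreuter and Steger \cite{KKS}, but only for $2\le p/p_0\le n^{1/(2b-1)^2}$.

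We remove the restriction on $a$ and find the exact order in almost all of the flat range.

\begin{thm}\label{thm:random-theta}
Let $a,b\ge2$ and $\e>0$, and put $p_0=n^{-a(b-1)/(ab-1)}$ and $p_1=n^{-(b-1)/(ab-1)}$.
\begin{enumerate}[\normalfont(a)]
\item If $2p_0\le p\le p_1n^{-\e}$, then w.h.p.
\[
\ex(G(n,p),\theta_{a,b})=\Theta\Big(n^{1+\frac{a-1}{ab-1}}\big(\log(p/p_0)\big)^{\frac1{ab-1}}\Big).
\]
\item For every $p$, w.h.p.
\[
\ex(G(n,p),\theta_{a,b})=O\Big(p^{1/b}n^{1+1/b}+n^{1+\frac{a-1}{ab-1}}(\log n)^{1+\frac1{ab-1}}\Big).
\]
\end{enumerate}
\end{thm}

Part (a) is unconditional. For $C_{2b}$ it extends the formula of \cite{KKS} to $p/p_0\le n^{(b-1)/(2b-1)-\e}$, and the exponent $(b-1)/(2b-1)$ cannot be increased whenever the lower bound $\Omega(p^{1/b}n^{1+1/b})$ holds. That lower bound is known for large $p$ if $b\in\{2,3,5\}$ \cite{MS}, and if $a$ is large in terms of $b$ \cite{Spiro,McS}. For $C_4$ the counting method of Kleitman and Winston is also available (see \cite{Furedi}, and \cite{KLRS} for the analogous sharp result on Sidon sets), and we claim no novelty in that case.

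For complete $r$-partite $r$-graphs, Spiro and Verstra\"ete \cite{SV} used the results of \cite{CT} to obtain bounds $\Omega(m_0)$ and $O(m_0(\log n)^2)$ in the flat range. Here too we find the right power of the logarithm.

\begin{thm}\label{thm:random-compl}
Let $r\ge2$, $2\le a_1\le\dots\le a_r$ and $\e>0$. Put $H=K^{(r)}_{a_1,\dots,a_r}$, $A=a_1\cdots a_{r-1}$, $s=Aa_r$ and $p_1=n^{-(A\lambda-1)/(A-1)}$. If $2p_0\le p\le p_1n^{-\e}$, then w.h.p.
\begin{equation}\label{eq:law}
\ex(G^{(r)}(n,p),H)=\Theta\Big(m_0\big(\log(p/p_0)\big)^{1/(s-1)}\Big).
\end{equation}
For every $p$, w.h.p.\ $\ex(G^{(r)}(n,p),H)=O\big(p^{1-1/A}n^{r-1/A}+m_0(\log n)^{s/(s-1)}\big)$.
\end{thm}

An $r$-graph $H$ is \emph{Sidorenko} if it has at least $(r!\,e(G)/n^r)^sn^h$ homomorphisms to every $n$-vertex $r$-graph $G$. Nie and Spiro \cite{NS} showed that an $r$-graph which is not Sidorenko has no flat range starting at $p_0$. We prove a sharp converse.

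\begin{cor}\label{cor:sidorenko}
Let $H$ be a strictly balanced $r$-partite $r$-graph with $s\ge3$ edges. Then $H$ is Sidorenko if and only if there is $c>0$ such that \eqref{eq:law} holds w.h.p.\ whenever $2p_0\le p\le p_0n^c$.
\end{cor}

Our results do not determine the exact order when $p_1n^{-o(1)}\le p\le p_1(\log n)^{O(1)}$. For $p_1n^{-o(1)}\le p\le p_1$, our upper and lower bounds differ by a factor $O(\log n)$.

\subsection{Balanced supersaturation theorems}
We identify copies of $H$ with their edge sets, and write $d_\cH(\si)$ for the number of members of a family $\cH$ that contain $\si$.

\begin{defi}
A non-empty family $\cH$ of copies of $H$ in $G$ is \emph{$(C,\tau)$-balanced} if
\[
d_\cH(\si)\le C\,\tau^{|\si|-1}\frac{|\cH|}{e(G)}\qquad\text{for all }\si\subset E(G)\text{ with }1\le|\si|\le e(H).
\]
\end{defi}

Our main supersaturation result is the following.

\begin{thm}\label{thm:main}
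For all $a,b\ge2$ there are $C,\delta,k_0>0$ such that every graph $G$ with $n$ vertices and $kn^{1+1/b}$ edges, where $k\ge k_0$, contains a family $\cH$ of copies of $\theta_{a,b}$ such that
\begin{enumerate}[\normalfont(i)]
\item $|\cH|\ge\delta k^{ab}n^2$, and
\item $\cH$ is $(C,\tau)$-balanced for
$\tau=\max\big\{k^{-\frac{b}{b-1}},\ k^{-1}n^{-\frac{b-1}{b(ab-1)}}\big\}$.
\end{enumerate}
\end{thm}

The theorem of Corsten and Tran is this statement with $\tau=k^{-1-1/(ab-1)}$. It follows from ours because $k\le n^{(b-1)/b}$. Bounds of the type (ii) were known for $a=2$ and for $b=2$ \cite{MS}, and for $a\ge100$ \cite{McS}. Our proof is short and treats all $a,b$ at once. The second term in $\tau$ equals $m_0/e(G)$ and can never be improved. The first is best possible if $b\in\{2,3,5\}$, and its exponent is best possible if $a$ is large in terms of $b$; see Section~\ref{sec:optimal}.

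The next theorem turns balanced supersaturation into sharp bounds for random hypergraphs. The usual iteration of the container lemma loses a power of $\log n$ at this point.

\begin{thm}\label{thm:transfer}
Let $H$ be a strictly balanced $r$-graph with $s\ge3$ edges, and let $C\ge1$ and $\e>0$.
\begin{enumerate}[\normalfont(a)]
\item Let $0<\beta\le\lambda$. Suppose that for all $n$, every $n$-vertex $r$-graph $G$ with $e(G)\ge Cn^{r-\beta}$ contains a $(C,m_0/e(G))$-balanced family of copies of $H$. Then \eqref{eq:law} holds w.h.p.\ whenever $2p_0\le p\le p_0n^{\beta-\e}$.
\item Let $\alpha>r-\lambda$ and $\gamma>1$ be such that $p_1:=(m_0/n^\alpha)^{\gamma/(\gamma-1)}$ equals $p_0n^\beta$ for some $\beta>0$. Suppose that for all $n$, every $n$-vertex $r$-graph $G$ with $kn^\alpha$ edges, where $k\ge C$, contains a $(C,\max\{k^{-\gamma},m_0/e(G)\})$-balanced family of copies of $H$. Then the hypothesis of {\normalfont(a)} holds with this $\beta$, and for every $p$, w.h.p.
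\[
\ex(G^{(r)}(n,p),H)=O\big(p^{1-1/\gamma}n^\alpha+m_0(\log n)^{s/(s-1)}\big).
\]
\end{enumerate}
\end{thm}

Section~\ref{sec:theta} deals with theta graphs and Section~\ref{sec:compl} with complete $r$-partite $r$-graphs. Section~\ref{sec:containers} contains the new container theorem. In Section~\ref{sec:random} we prove Theorem~\ref{thm:transfer} and Corollary~\ref{cor:sidorenko}, leaving one standard calculation to the appendix. Logarithms are natural. Implicit constants may depend on $H$ and on the other fixed parameters, but not on $n$, $k$ or $p$.

\section{Theta graphs}\label{sec:theta}
Fix $a,b\ge2$. We shall prove a finer form of Theorem~\ref{thm:main}, in which degrees are bounded in terms of vertices. The idea of working with vertices comes from \cite{McS}.

\begin{thm}\label{thm:fine}
Let $G$ have $n$ vertices and $kn^{1+1/b}$ edges, with $k$ sufficiently large, and let $q=k^{b/(b-1)}$. For non-empty $\si\subset E(G)$ put
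\[
B(\si)=\begin{cases}q^{2-v(\si)}/e(G)&\text{if $\si$ is a forest,}\\ q^{2-v(\si)}/n^2&\text{otherwise.}\end{cases}
\]
Then $G$ contains a family $\cH$ of $\Omega(k^{ab}n^2)$ copies of $\theta_{a,b}$ with $d_\cH(\si)=O(B(\si)|\cH|)$ for all such $\si$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\si$ lie in a copy of $\theta_{a,b}$. If $\si$ is a forest, then $v(\si)-2\ge|\si|-1$, so $e(G)B(\si)\le\tau^{|\si|-1}$. Otherwise $\si$ contains exactly $j$ complete branches for some $2\le j\le a$. Its cycle space has dimension $j-1$, so $v(\si)-2\ge|\si|-j$. Since $|\si|\ge jb$, we get
\[
e(G)B(\si)\le q^{j-|\si|}\,kn^{-\frac{b-1}b}=\Big(k^{-1}n^{-\frac{b-1}{b(jb-1)}}\Big)^{jb-1}q^{-(|\si|-jb)}\le\tau^{|\si|-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random-theta}]
A set $\si\subset E(\theta_{a,b})$ with at least two edges has $(|\si|-1)/(v(\si)-2)\le1$ if it is a forest. If it has $j\ge2$ complete branches, this ratio is at most $1+\frac{j-1}{j(b-1)}$, which increases strictly with $j$ and equals $1/\lambda$ for $j=a$. So $\theta_{a,b}$ is strictly balanced. By Theorem~\ref{thm:main}, we may apply Theorem~\ref{thm:transfer} with $\alpha=1+1/b$, $\gamma=b/(b-1)$ and $\beta=(a-1)(b-1)/(ab-1)$.
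\end{proof}

\subsection{The setup}
Put $\kappa=1/(2b-1)$ and $K=32^{2b-1}$. We reduce Theorem~\ref{thm:fine} to the following statement about nearly regular graphs.

\begin{prop}\label{prop:regular}
Let $G$ have $n$ vertices, average degree $d$ and maximum degree at most $Kd$. Suppose that $Q:=(d^b/2n)^{1/(b-1)}$ is sufficiently large. Then there is a random copy $F$ of $\theta_{a,b}$ in $G$ such that, for every non-empty $\si\subset E(G)$,
\[
\Prob(\si\subset F)=\begin{cases}O\big(Q^{2-v(\si)}/(nd)\big)&\text{always,}\\ O\big(Q^{b+1-v(\si)}/(nd^b)\big)&\text{if $\si$ contains a cycle.}\end{cases}
\]
\end{prop}

The reduction uses a version of the regularisation lemma of Erd\H os and Simonovits \cite{ES}.

\begin{lemma}\label{lem:regular}
Every $n$-vertex graph $G$ with at least one edge has a subgraph with $n'$ vertices, average degree $d'\ge(e(G)/n)(n'/n)^\kappa$ and maximum degree at most $Kd'$, for some $n'\ge 2$.
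\end{lemma}

\begin{proof}
Choose a subgraph $G'$, with $n'$ vertices and $e'$ edges, that maximises $e'/(n')^{1+\kappa}$. Let $S$ be the set of its vertices of degree greater than $Ke'/n'$, so that $|S|<2n'/K$. If $S\neq\emptyset$, split $V(G')$ into $K$ parts of size at most $\lceil n'/K\rceil\le2n'/K$. By maximality, the union of $S$ with one part spans at most $(4/K)^{1+\kappa}e'$ edges. Hence at most $16K^{-\kappa}e'=e'/2$ edges meet $S$. Deleting these edges leaves a graph with $d'\ge e'/n'$, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Let $D=kn^{1/b}$. Apply Lemma~\ref{lem:regular} repeatedly, removing the edges of the subgraph found, until at least half of the edges of $G$ are gone. This gives edge-disjoint subgraphs $G_i$ with $n_i$ vertices, average degree $d_i\ge\frac12D(n_i/n)^\kappa$ and maximum degree at most $Kd_i$. Let $Q_i=(d_i^b/2n_i)^{1/(b-1)}$. As $(1-\kappa b)/(b-1)=\kappa$, we have $Q_i=\Omega(q(n/n_i)^\kappa)$. Therefore
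\begin{equation}\label{eq:pieces}
Q_i=\Omega(q)\qquad\text{and}\qquad Q_id_i=\Omega(qD).
\end{equation}

Pick $i$ with probability proportional to $e(G_i)$, and then take the random copy $F$ in $G_i$ given by Proposition~\ref{prop:regular}. A non-empty $\si$ lies in at most one $G_i$, and that $G_i$ is picked with probability at most $n_id_i/e(G)$. So $\Prob(\si\subset F)=O(q^{2-v(\si)}/e(G))$. If $\si$ contains a cycle and lies in a copy of $\theta_{a,b}$, then $v(\si)\ge2b$, and \eqref{eq:pieces} gives
\[
\Prob(\si\subset F)=O\bigg(\frac{(Q_id_i)^{1-b}Q_i^{2b-v(\si)}}{e(G)}\bigg)=O\bigg(\frac{(q/D)^{b-1}q^{2-v(\si)}}{e(G)}\bigg)=O\bigg(\frac{q^{2-v(\si)}}{n^2}\bigg).
\]
Thus $\Prob(\si\subset F)\le C_1B(\si)$ for all $\si$ and some constant $C_1$.

It remains to pass to a family. Let $Z=k^{ab}n^2=q^{a(b-1)}n^2$. Then $ZB(\si)\ge1$ whenever $\si$ lies in a copy of $\theta_{a,b}$, with equality if $\si$ is a whole copy. Select each copy $F'$ independently with probability $Z\,\Prob(F=F')/C_1\le1$. Call $F'$ \emph{crowded} if some non-empty $\si\subset F'$ lies in more than $2^{ab+1}ZB(\si)$ selected copies other than $F'$. By Markov's inequality this event has probability at most $1/2$, and it is independent of whether $F'$ is selected. Hence, for some outcome, the family $\cH$ of selected copies that are not crowded has size at least $Z/2C_1$. It satisfies $d_\cH(\si)\le2^{ab+2}ZB(\si)=O(B(\si)|\cH|)$.
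\end{proof}

\subsection{Preliminaries}
Let $G$, $d$ and $Q$ be as in Proposition~\ref{prop:regular}, and note that $Q\le d$. The next lemma replaces the refined neighbourhoods used in \cite{MS,CT,McS}. Its proof adapts the admissible paths of Conlon, Janzer and Lee \cite{CJL}.

\begin{lemma}\label{lem:walks}
There are $t\in\{2,\dots,b\}$ and a family $\cP$ of walks of length $t$ such that a uniformly random $W=(W_0,\dots,W_t)\in\cP$ has the following properties.
\begin{enumerate}[label=\normalfont(P\arabic*)]
\item For non-empty $J\subset\{0,\dots,t\}$, the tuple $(W_j)_{j\in J}$ takes each value with probability $O(n^{-1}d^{1-|J|})$. Also $\Prob(W_i=W_j)=O(1/d)$ for $i\ne j$.
\item Given $(W_0,W_t)$, for $J\subset\{1,\dots,t-1\}$ the tuple $(W_j)_{j\in J}$ takes each value with probability at most $4Q^{-|J|}$.
\item Given $(W_0,W_{t-1})$, the vertex $W_t$ takes each value with probability $O(1/d)$.
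\end{enumerate}
\end{lemma}

\begin{proof}
We classify walks by induction on their length. A walk of length $\ell\ge1$ is \emph{admissible} if all its proper subwalks of positive length are light. An admissible walk is \emph{light} if at most $Q^{\ell-1}$ admissible walks of length $\ell$ have the same first and last vertex as it does, and \emph{critical} otherwise. Walks of length one are light.

There are at least $nd^b$ walks of length $b$, by the Blakley--Roy inequality \cite{BR}. At most $n^2Q^{b-1}=nd^b/2$ of them are light. Each of the others contains a critical subwalk, namely a shortest subwalk that is not light. A walk of length $t$ occurs at a given position in at most $(Kd)^{b-t}$ walks of length $b$. So for some $2\le t\le b$, the family $\cP_0$ of critical walks of length $t$ has size at least $cnd^t$, where $c=1/(2b^2K^b)$.

Starting from $\cP_0$, apply the following two rules for as long as they remove something. If fewer than a quarter of the walks of $\cP_0$ with a given ordered pair of ends remain, remove them all. If a walk of length $t-1$ is the initial part of fewer than $cd/(4K^{t-1})$ remaining walks, remove all of those. Each rule removes at most $|\cP_0|/4$ walks in total, so the final family $\cP$ has size at least $cnd^t/2$.

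At most $(Kd)^{t+1-|J|}$ walks have prescribed vertices at the positions in $J$, and at most $n(Kd)^{t-1}$ walks have equal vertices at positions $i$ and $j$. This gives (P1). The second rule gives (P3), even conditionally on all of $W_0,\dots,W_{t-1}$. For (P2), a pair of ends that occurs in $\cP$ occurs at least $Q^{t-1}/4$ times. The positions in a non-empty set $J$ cut a critical walk into $|J|+1$ light walks. So at most $Q^{t-|J|-1}$ critical walks have prescribed ends and prescribed vertices at these positions.
\end{proof}

\subsection{Finding $\theta_{a,b}$ by a branching walk}
\begin{proof}[Proof of Proposition~\ref{prop:regular}]
As in \cite{MS,CT}, each branch will consist of a walk of length $t$ followed by a zigzag between the last two levels. We generate the zigzags by a tree-indexed Markov chain, as in entropy proofs of Sidorenko-type inequalities (see \cite{CKLL}).

Write the $i$th branch of $\theta_{a,b}$ as $x=v^i_0,v^i_1,\dots,v^i_b=y$, and call $v^i_0,\dots,v^i_t$ its \emph{stem}. The vertices $v^i_j$ with $j\ge t$ span a tree $S$, which is the single vertex $y$ if $t=b$. Call such a vertex \emph{outer} if $j-t$ is even and \emph{inner} otherwise. Define a random homomorphism $\phi\colon\theta_{a,b}\to G$ in three steps.
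\begin{enumerate}
\item Choose $\phi(x)$ with the law of $W_0$. Let $\pi$ be the law of $(W_{t-1},W_t)$ given $W_0=\phi(x)$. Write $\pi_v$ for its first marginal if $v$ is inner, and for its second marginal if $v$ is outer.
\item Choose $\phi$ on $S$ with the law
\[
\prod_{uv\in E(S),\ u\text{ inner}}\pi(\phi(u),\phi(v))\prod_{v\in V(S)}\pi_v(\phi(v))^{1-\deg_S(v)}.
\]
Equivalently, give any one vertex $v$ the law $\pi_v$, and move away from it along $S$ using the conditional laws of $\pi$.
\item Independently for each $i$, map the $i$th stem to a uniformly random walk in $\cP$ from $\phi(x)$ to $\phi(v^i_t)$.
\end{enumerate}

We may reveal $\phi$ in stages, beginning with either of the following \emph{starting sets}: any one stem, whose image has the law of $W$; or $x$ together with any edge of $S$, whose image has the law of $(W_0,W_{t-1},W_t)$. We then reveal the remaining vertices of $S$ one at a time, moving away from the starting set. Finally we reveal the interiors of the remaining stems, one stem at a time. Conditionally on all earlier stages, (P2) and (P3) show that
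\begin{itemize}
\item an inner vertex takes each value with probability $O(1/Q)$;
\item an outer vertex takes each value with probability $O(1/d)=O(1/Q)$;
\item any $j$ interior vertices of a stem take given values with probability $O(Q^{-j})$.
\end{itemize}

Let $U\subset V(\theta_{a,b})$ and $\psi\colon U\to V(G)$. If $U$ contains an edge, begin with a starting set containing that edge. It meets $U$ in $j\ge2$ vertices, so by (P1) it contributes a factor $O(n^{-1}d^{1-j})=O(Q^{2-j}/(nd))$. Hence
\begin{equation}\label{eq:edge}
\Prob(\phi|_U=\psi)=O\big(Q^{2-|U|}/(nd)\big).
\end{equation}
If $U$ contains two complete branches, begin with the stem of one of them, which contributes $O(n^{-1}d^{-t})$. The two branches meet $S$ in a path of length $2(b-t)$ with outer ends. So $b-t$ further vertices of $U$ are outer, and each contributes $O(1/d)$. Hence
\begin{equation}\label{eq:cycle}
\Prob(\phi|_U=\psi)=O\big(Q^{b+1-|U|}/(nd^b)\big).
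\end{equation}

Any two vertices have the same image with probability $O(1/Q)$. This follows from (P1) if they lie in a common stem. Otherwise, starting from any stem, they are revealed at different stages. As $Q$ is large, $\phi$ is injective with probability at least $1/2$. Condition on this event and let $F$ be the image of $\phi$.

If $\si\subset F$, then $\phi|_U=\psi$ for one of $O(1)$ pairs $(U,\psi)$ in which $\psi$ is a bijection onto the vertex set of $\si$ and $U$ contains an edge. If $\si$ contains a cycle, then $U$ contains two complete branches. The proposition now follows from \eqref{eq:edge} and \eqref{eq:cycle}.
\end{proof}

\subsection{Optimality}\label{sec:optimal}
Some graph with $kn^{1+1/b}$ edges has only $O(k^{ab}n^2)$ copies of $\theta_{a,b}$, since this is the expected number in a random one. So (i) in Theorem~\ref{thm:main} is best possible. Taking $\si\in\cH$ in such a graph shows that every $(C,\tau)$-balanced family has $\tau=\Omega(m_0/e(G))$.

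Next suppose that there are $n$-vertex graphs of girth greater than $2b$ with $\Omega(n^{1+1/b})$ edges, as is known for $b\in\{2,3,5\}$. Take such a graph on $n/w$ vertices and replace each vertex by a class of $w$ twins. The resulting graph $G$ has $k=\Theta(w^{(b-1)/b})$. Every $2b$-cycle in $G$ projects to a closed walk that backtracks, and so contains two edges $xy,x'y$ with $x,x'$ twins. There are at most $2w\,e(G)$ such pairs of edges. Hence $\tau=\Omega(1/w)=\Omega(k^{-b/(b-1)})$.

Finally, let $a$ be large in terms of $b$. If $b/(b-1)$ could be replaced by a larger exponent $\gamma$, then Theorem~\ref{thm:transfer}(b) with $p=1/\log n$ would contradict the lower bound $\Omega(p^{1/b}n^{1+1/b})$ of \cite{Spiro,McS}.

\section{Complete degenerate hypergraphs}\label{sec:compl}
Let $H=K^{(r)}_{a_1,\dots,a_r}$ and $A=a_1\cdots a_{r-1}$. We have $1/A<\lambda<1$, because $a_r\le\sum(a_i-1)<\prod a_i-1$. Also $H$ is strictly balanced. Indeed, increasing $b_j$ by one adds $\prod_{i\ne j}b_i$ to the numerator of $(\prod b_i-1)/\sum(b_i-1)$ and $1$ to the denominator. This does not decrease the ratio, and it increases it if $\prod_{i\ne j}b_i\ge2$.

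Theorem~\ref{thm:random-compl} therefore follows from Theorem~\ref{thm:transfer}, with $\alpha=r-1/A$ and $\gamma=A$, and the next proposition. The proposition is a consequence of \cite{CT}, and the optimisation involved was in substance carried out in \cite{SV}. We include a short derivation.

\begin{prop}\label{prop:compl}
For $k$ sufficiently large, every $n$-vertex $r$-graph $G$ with $kn^{r-1/A}$ edges contains an $(O(1),\tau)$-balanced family of copies of $H$, where $\tau=\max\{k^{-A},m_0/e(G)\}$.
\end{prop}

\begin{proof}
Let $\rho=e(G)/n^r$ and $x_i=n\rho^{a_1\cdots a_{i-1}}$. By \cite[Theorem~3.1]{CT}, $G$ contains a family $\cH$ of $\Omega(e(G)\prod x_i^{a_i-1})$ copies $(A_1,\dots,A_r)$ of $H$ with the following property: for all sets $S_i$ of sizes $1\le b_i\le a_i$, at most $\prod x_i^{a_i-b_i}$ members satisfy $S_i\subset A_i$ for every $i$. A set $\si$ of edges has $O(1)$ vertex partitions $(S_1,\dots,S_r)$, and $|\si|\le\prod b_i$ for each one that can occur. Put $y_i=\log x_i$ and $y=\log(1/\tau)\ge0$. It is enough to prove that
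\[
\sum_i(b_i-1)y_i-y\Big(\prod_ib_i-1\Big)\ge0 .
\]
The left side is affine in each $b_i$. So we may assume that $b_i=a_i$ for $i$ in some set $J$ and $b_i=1$ otherwise. Denote its value by $g(J)$, and let $\Pi_J=\prod_{i\in J}a_i$.

As $x_r=k^A$, we have $y\le y_i\le\log n$ for all $i$. For $i<r$ we also have $y_i\ge\frac12\log n$, since $a_1\cdots a_{i-1}\le A/2$. Moreover $g([r])\ge0$, since $\prod x_i^{a_i-1}=(e(G)/m_0)^{s-1}$.

Suppose that $g(J)<0$, which forces $|J|\ge2$. We claim that $y\Pi_J\ge\log n$. This is clear if $\sum_{i\in J\setminus\{r\}}(a_i-1)\ge2$. Otherwise $J=\{i,r\}$ with $a_i=2$, and $g(J)<0$ gives $a_ry>y_i$, so the claim holds again. Thus $g(J\cup\{j\})=g(J)+(a_j-1)(y_j-y\Pi_J)<0$ for every $j\notin J$. Repeating this yields $g([r])<0$, a contradiction.
\end{proof}

\section{A container theorem with small fingerprints}\label{sec:containers}
For a weight function $\mu\ge0$ on sets, write $d_\mu(S)=\sum_{e\supset S}\mu(e)$ and $|\mu|=\sum_e\mu(e)$.

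\begin{thm}\label{thm:container}
For all $s\ge2$ and $K\ge1$ there is $C>0$ such that the following holds. Let $\cG$ be an $s$-graph on a set $V$ of $N$ vertices, and let $R\le N$, $u$ and $M\ge C\log(2N/R)$ be positive integers. Suppose that for every $R$-set $U\subset V$ there is a probability measure $\mu_U$ on the edges of $\cG[U]$ with
\begin{equation}\label{eq:hyp}
d_{\mu_U}(S)\le K\,\frac{u^{|S|-1}}{R^{|S|}}\quad(1\le|S|<s),\qquad
\mu_U(e)\le K\,\frac{M^{s-2}u^{s-1}}{R^s}\quad(|e|=s).
\end{equation}
Let $I$ be a random non-empty independent set of $\cG$, with an arbitrary distribution. Then there is a deterministic map $f$, sending subsets of $V$ to subsets of size at most $16R$, such that with probability at least $1/3$ some $T\subset I$ satisfies
\[
|T|\le(s+1)Mu\qquad\text{and}\qquad|I\cap f(T)|\ge|I|/4 .
\]
\end{thm}

In our application $M^{s-2}u^{s-1}\approx m_0^{s-1}$, so the fingerprint $T$ has size about $m_0M^{1/(s-1)}$. Iterating the usual container lemma gives about $m_0M$. The saving comes from the fact that an edge can be assembled from any of the $M$ blocks of the fingerprint, whereas at most $s$ blocks can be essential to a given obstruction.

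The proof uses an entropy increment argument of the kind familiar from correlation rounding \cite{RT}. Lowering the uniformity one step at a time through links is the scheme of \cite{BMS,ST}, carried out with measures in \cite{NP}. Containers defined by conditional probabilities appear in \cite{CS}, and approximate containers in \cite{Nen}.

\subsection{The setup}
Given $I$, let $X_1,X_2,\dots$ be independent uniformly random elements of $I$. The sequence $(X_i)$ is exchangeable. Let $T_i=\{X_1,\dots,X_i\}$, and define
\[
\nu_i(v)=\Prob(X_{i+1}=v\mid X_1,\dots,X_i)=\E\big[\mathbf 1_{v\in I}/|I|\ \big|\ X_1,\dots,X_i\big].
\]
For each $v$ this is a martingale in $i$. By Bayes' formula, on the event $T_i=T$ we have
\[
\nu_i(v)=\frac{\E[\mathbf 1_{T\cup\{v\}\subset I}\,|I|^{-i-1}]}{\E[\mathbf 1_{T\subset I}\,|I|^{-i}]}.
\]
So $\nu_i$ depends only on $i$ and $T_i$. Let $w_i(v)=\min\{\nu_i(v),1/(16R)\}$, and for a set $S$ let $w_i^S=\prod_{v\in S}w_i(v)$ and $w_i(S)=\sum_{v\in S}w_i(v)$.

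Let $\psi$ be the continuously differentiable convex function with $\psi(0)=\psi'(0)=0$, with $\psi''(z)=1/(z+1/N)$ for $z<1/(16R)$, and with $\psi''(z)=0$ for larger $z$. Our potential is
\[
\Phi(i)=\E\sum_v\psi(\nu_i(v)).
\]
Since $0\le\psi'\le\log(2N/R)$, we have $0\le\Phi(i)\le\log(2N/R)$.

\begin{claim}\label{cl:stable}
The function $\Phi$ is non-decreasing. For $i\le i'$, the set $D_{i,i'}=\{v:\nu_{i'}(v)<w_i(v)/2\}$ satisfies
\[
\E\,w_i(D_{i,i'})\le4\sqrt{\Phi(i')-\Phi(i)}.
\]
\end{claim}

\begin{proof}
By the martingale property, $\Phi(i')-\Phi(i)$ is the expectation of the sum over $v$ of
\[
\psi(\nu_{i'}(v))-\psi(\nu_i(v))-\psi'(\nu_i(v))\big(\nu_{i'}(v)-\nu_i(v)\big).
\]
Each term is non-negative. If $v\in D_{i,i'}$ and $w=w_i(v)$, the term is at least
\[
\int_{w/2}^{w}(z-w/2)\psi''(z)\,dz\ge\frac{w^2}{8(w+1/N)}.
\]
As $\sum_v(w_i(v)+1/N)\le2$, the Cauchy--Schwarz inequality gives the claim.
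\end{proof}

Say that $S\subset V$ is \emph{forbidden at time $i$} if $S\cup T_i$ contains an edge of $\cG$.

\begin{defi}
A \emph{$(j,\Lambda)$-certificate at time $i$} is a weight function $\mu\ge0$, determined by $X_1,\dots,X_i$ and supported on $j$-sets forbidden at time $i$, such that
\[
d_\mu(S)\le\Lambda u^{|S|-1}w_i^S\quad(1\le|S|<j),\qquad
\mu(e)\le\Lambda M^{\max\{j-2,0\}}u^{j-1}w_i^e\quad(|e|=j).
\]
Its \emph{value} is $\E|\mu|$.
\end{defi}

If $\{v\}$ is forbidden at time $i$, then $\nu_i(v)=0$. So every $(1,\Lambda)$-certificate has value zero. The theorem will follow from this and the next two claims.

\begin{claim}\label{cl:start}
If $\E\,w_i(V)\ge1/2$, then there is an $(s,16^sK)$-certificate at time $i$ of value at least $1/6$.
\end{claim}

\begin{claim}\label{cl:step}
For all $2\le j\le s$ and $\Lambda,c>0$ there are $\Lambda',\delta>0$, depending only on $s$, $\Lambda$ and $c$, with the following property. Suppose that $\ell\ge M$, that $\Phi((\ell+1)u)-\Phi(\ell u)\le\delta$, and that there is a $(j,\Lambda)$-certificate at time $\ell u$ of value at least $c$. Then there is a $(j-1,\Lambda')$-certificate at time $(\ell+1)u$ of value at least $c/2$.
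\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:container}]
Let $\delta$ be the smallest of the constants that arise when Claim~\ref{cl:step} is applied $s-1$ times in succession, starting from $j=s$, $\Lambda=16^sK$ and $c=1/6$. Take $C=1/\delta$. By the pigeonhole principle, some $\ell\in\{M,M+s,\dots,M+(M-1)s\}$ satisfies
\[
\Phi((\ell+s)u)-\Phi(\ell u)\le\frac{\log(2N/R)}{M}\le\delta.
\]
Let $t=\ell u\le(s+1)Mu$. If $\E\,w_t(V)\ge1/2$, then Claims~\ref{cl:start} and~\ref{cl:step} produce a certificate with $j=1$ and positive value, which is impossible. So $\E\,w_t(V)<1/2$.

Define $f(T_t)=\{v:\nu_t(v)>1/(16R)\}$, and put $f(T)=\emptyset$ if $T$ is not a possible value of $T_t$. Then $|f(T)|\le16R$ for all $T$, and
\[
\E\,\frac{|I\cap f(T_t)|}{|I|}=\E\sum_{v\in f(T_t)}\nu_t(v)\ge1-\E\,w_t(V)>\frac12 .
\]
Hence $|I\cap f(T_t)|\ge|I|/4$ with probability at least $1/3$.
\end{proof}

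\subsection{Proofs of the claims}
\begin{proof}[Proof of Claim~\ref{cl:start}]
With probability at least $1/3$ we have $w_i(V)\ge1/4$. Outside this event put $\mu=0$. On it, form a random set $U'$ by including each $v$ independently with probability $16Rw_i(v)$. The expected size of $U'$ is at least $4R$, so $|U'|\ge R$ with probability at least $1/2$ by Chebyshev's inequality. In that case let $U$ consist of the first $R$ elements of $U'$ in a fixed order.

Let $\mu$ be the expectation of $\mathbf 1_{|U'|\ge R}\,\mu_U$ over the choice of $U'$. Then $|\mu|\ge1/2$, and $\mu$ is supported on edges of $\cG$. Since $\Prob(S\subset U')=(16R)^{|S|}w_i^S$, the required bounds follow from \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Let $\mu$ be the given certificate, and write $w=w_{\ell u}$ and $w'=w_{(\ell+1)u}$. Split $X_1,\dots,X_{(\ell+1)u}$ into $\ell+1$ consecutive \emph{blocks} of length $u$. Let $\E_0$ denote expectation conditional on the first $\ell$ blocks. We build a weight function from the last block, trim it, and then average over the choice of which block is last.

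\medskip\noindent\textbf{Step 1: taking links.}
Call a $(j-1)$-set $\si$ \emph{old} if it is forbidden at time $\ell u$, and \emph{new} otherwise. For $\ell u<i\le(\ell+1)u$ let $D_i=D_{\ell u,i-1}$, and put
\[
\xi_i(\si)=\frac{\mu(\si\cup\{X_i\})}{u\,\nu_{i-1}(X_i)}\quad\text{if }X_i\notin\si\cup D_i,\qquad\xi_i(\si)=0\quad\text{otherwise}.
\]
If $v\notin D_i$ and $\nu_{i-1}(v)=0$, then $w(v)=0$, so $\mu$ vanishes on all sets containing $v$. Therefore
\begin{equation}\label{eq:link}
\E[\xi_i(\si)\mid X_1,\dots,X_{i-1}]=\frac1u\sum_{v\notin\si\cup D_i}\mu(\si\cup\{v\}).
\end{equation}
Define $\pi(\si)=d_\mu(\si)$ for old $\si$, and $\pi(\si)=\sum_i\xi_i(\si)$ for new $\si$. Every set of positive weight is forbidden at time $(\ell+1)u$. We have $\sum_\si d_\mu(\si)=j|\mu|$ and $d_\mu(\{v\})\le\Lambda w(v)$. So \eqref{eq:link} and Claim~\ref{cl:stable} give
\begin{equation}\label{eq:mass}
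\E|\pi|\ge j\,\E|\mu|-\frac\Lambda u\sum_i\E\,w(D_i)\ge2\,\E|\mu|-4\Lambda\sqrt\delta .
\end{equation}

\noindent\textbf{Step 2: trimming.}
For $1\le|S|\le j-1$ define
\[
B(S)=\begin{cases}\Lambda u^{|S|-1}w^S&\text{if }|S|<j-1,\\ \Lambda M^{j-2}u^{j-2}w^S&\text{if }|S|=j-1.\end{cases}
\]
Then $d_\mu(S)\le B(S)$, and $d_\mu(S\cup\{v\})\le uw(v)B(S)$ for all $v\notin S$. Let $Z(S)=\sum_i\zeta_i$, where $\zeta_i$ is the sum of $\xi_i(\si)$ over all new $\si\supset S$. Since $\nu_{i-1}(v)\ge w(v)/2$ for $v\notin D_i$, we have $\zeta_i\le2B(S)$. By \eqref{eq:link}, we also have $\E[\zeta_i\mid X_1,\dots,X_{i-1}]\le d_\mu(S)/u$. Expanding the square,
\[
\E_0Z(S)^2\le\big(2B(S)+2d_\mu(S)\big)\,\E_0Z(S)\le4B(S)\,d_\mu(S).
\]
Put $\Gamma=2^{s+2}$, and call $S$ \emph{heavy} if $Z(S)>\Gamma B(S)$. Set to zero the weight of every new $\si$ that contains a heavy set. The conditional expectation of the weight lost is at most
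\[
\sum_S\E_0\big[Z(S)\mathbf 1_{S\text{ heavy}}\big]\le\frac4\Gamma\sum_Sd_\mu(S)\le\frac{4\cdot2^j}{\Gamma}|\mu|\le|\mu| .
\]
Now each $S$ has degree at most $\Lambda u^{|S|-1}w^S$ from old sets, and at most $\Gamma B(S)$ from new sets. In particular, each vertex $v$ has degree at most $(\Gamma+1)\Lambda w(v)$.

Next set to zero the weight of every $\si$ that meets $D_{\ell u,(\ell+1)u}$. By Claim~\ref{cl:stable}, the expected loss is at most $4(\Gamma+1)\Lambda\sqrt\delta$. Call the resulting weight function $\pi'$. By \eqref{eq:mass},
\[
\E|\pi'|\ge c-4(\Gamma+2)\Lambda\sqrt\delta\ge c/2
\]
if $\delta$ is small enough. Every vertex of positive degree in $\pi'$ has $w(v)\le2w'(v)$. Therefore
\begin{align}
d_{\pi'}(S)&\le2^s(\Gamma+1)\Lambda u^{|S|-1}(w')^S&&\text{for }1\le|S|<j-1,\label{eq:low}\\
\pi'(\si)&\le2^s\Lambda u^{j-2}(w')^\si&&\text{for old }\si,\label{eq:old}\\
\pi'(\si)&\le2^s\Gamma\Lambda M^{j-2}u^{j-2}(w')^\si&&\text{for new }\si.\label{eq:new}
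\end{align}

\noindent\textbf{Step 3: averaging over blocks.}
The weight function $\pi'$ is a function of the sequence of $\ell+1$ blocks. For $1\le l\le\ell+1$, let $\pi'_l$ be the value of this function on the sequence obtained by moving the $l$th block to the end. This rearrangement changes neither $T_{(\ell+1)u}$ nor $w'$. By exchangeability, $\E|\pi'_l|\ge c/2$. Let $\mu'$ be the average of the $\pi'_l$. It is supported on $(j-1)$-sets forbidden at time $(\ell+1)u$, it has value at least $c/2$, and it satisfies the bound in \eqref{eq:low}.

Fix $\si$ with $\mu'(\si)>0$, and an edge $e\subset\si\cup T_{(\ell+1)u}$ of $\cG$. For each vertex of $e\setminus\si$, mark one block in which it occurs. If the $l$th block is unmarked, then $\si$ is old in the construction of $\pi'_l$. So $\si$ is new for at most $s$ values of $l$. By \eqref{eq:old}, \eqref{eq:new} and $\ell\ge M$,
\[
\mu'(\si)\le2^s\Lambda\Big(1+\frac{s\Gamma M^{j-2}}{\ell+1}\Big)u^{j-2}(w')^\si\le2^s(1+s\Gamma)\Lambda M^{\max\{j-3,0\}}u^{j-2}(w')^\si .
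\]
Thus $\mu'$ is a $(j-1,\Lambda')$-certificate with $\Lambda'=2^s(1+s\Gamma)\Lambda$.
\end{proof}

\section{The Tur\'an problem in random hypergraphs}\label{sec:random}
Throughout this section $H$ is strictly balanced with $s\ge3$ edges, $n$ is large, $N=\binom nr$ and $G_p=G^{(r)}(n,p)$. Fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
v(\si)-r\ge(\lambda+\eta)(|\si|-1)\qquad\text{for all }\si\subset E(H)\text{ with }2\le|\si|<s .
\end{equation}
Taking $|\si|=2$ shows that $\lambda<r$, so $m_0$ is a positive power of $n$. We will use the estimate
\begin{equation}\label{eq:sum}
\sum_{i\le t}\frac{x^i}{i!}\le\big(e\max\{1,x/t\}\big)^t\qquad(x,t>0).
\end{equation}

\subsection{The lower bound}
The following argument is the one used in \cite{KKS} for cycles.

\begin{prop}\label{prop:lower}
If $p\ge2p_0$, then w.h.p.\ $\ex(G_p,H)=\Omega\big(m_0(\log(p/p_0))^{1/(s-1)}\big)$.
\end{prop}

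\begin{proof}
We use a theorem of Duke, Lefmann and R\"odl \cite{DLR}: for $s\ge3$ and $D$ sufficiently large, every linear $s$-graph with $N'$ vertices and maximum degree at most $D^{s-1}$ has an independent set of size $\Omega((N'/D)(\log D)^{1/(s-1)})$.

Let $\omega=p/p_0$. By monotonicity, and since $\log\omega=O(\log n)$, we may assume that $\omega\le n^{\eta/(3s)}$. For non-empty $\si\subset E(H)$, the expected number of ordered pairs of copies of $H$ in $G_p$ whose common edges form a copy of $\si$ is
\[
O\big((\omega^sm_0)^2/(n^{v(\si)}p^{|\si|})\big).
\]
The denominator is always at least $m_0$, and it is at least $m_0n^\eta$ if $2\le|\si|<s$. By the inequalities of Chebyshev and Markov, w.h.p.\ $G_p$ has $\Theta(\omega m_0)$ edges, $O(\omega^sm_0)$ copies of $H$, and $o(m_0)$ pairs of distinct copies sharing at least two edges.

Delete one common edge from each such pair. Also delete all edges that lie in more than $(L\omega)^{s-1}$ copies, where $L$ is a large constant. There remain $\Omega(\omega m_0)$ edges, and the copies of $H$ form a linear $s$-graph on them. Apply the theorem above with $D=L\omega$.
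\end{proof}

\subsection{The upper bounds}
Assume the hypothesis of Theorem~\ref{thm:transfer}(a), and put $D=1+\beta/\eta$. We first gain a logarithmic factor in the degrees of proper subsets by sampling vertices, a device also used in \cite{FMS,JL}.

\begin{lemma}\label{lem:sample}
Every $n$-vertex $r$-graph $G$ with $R\ge n^{r-\beta}(\log n)^D$ edges carries a probability measure $\mu$ on its copies of $H$ such that
\[
d_\mu(\si)=O\bigg(\frac{(m_0/\log n)^{|\si|-1}}{R^{|\si|}}\bigg)\quad(1\le|\si|<s),\qquad
d_\mu(\si)=O\bigg(\frac{m_0^{s-1}}{R^s}\bigg)\quad(|\si|=s).
\]
\end{lemma}

\begin{proof}
Let $W$ be a uniformly random set of $xn=\lceil n(\log n)^{-1/\eta}\rceil$ vertices. Then $\E\,e(G[W])\ge2cx^rR$, where $c=r^{-r}/2$. Call $W$ \emph{rich} if $e(G[W])\ge cx^rR$. Rich sets contribute at least $cx^rR$ to the expectation.

By the choice of $D$, a rich set spans at least $C(xn)^{r-\beta}$ edges. So it contains a $(C,\tau_W)$-balanced family $\cH_W$, where
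\[
\tau_W=\frac{(xn)^{r-\lambda}}{e(G[W])}=O(x^{-\lambda}m_0/R).
\]
Choose a rich $W$ with probability proportional to $e(G[W])$, and then a uniformly random member of $\cH_W$. Let $\mu$ be the law of this copy. A uniformly random $W$ contains the vertices of $\si$ with probability at most $x^{v(\si)}$, so
\[
d_\mu(\si)=O\Big(\frac{x^{v(\si)}}{x^rR}\,(x^{-\lambda}m_0/R)^{|\si|-1}\Big)
=O\Big(x^{v(\si)-r-\lambda(|\si|-1)}\,\frac{m_0^{|\si|-1}}{R^{|\si|}}\Big).
\]
We need only consider $\si$ lying in a copy of $H$. The exponent of $x$ is then zero if $|\si|\in\{1,s\}$, and at least $\eta(|\si|-1)$ otherwise, by \eqref{eq:eta}.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $R$ be an integer with $n^{r-\beta}(\log n)^D\le R\le N$. There is an integer $t\ge m_0$ with $t=O\big(m_0(\log(2N/R))^{1/(s-1)}\big)$ for which the following holds. For all $p$ and all integers $m\ge1$, there is a map $f$ from $r$-graphs on $[n]$ to $r$-graphs on $[n]$ with at most $16R$ edges such that
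\[
\Prob\big(\ex(G_p,H)\ge m\big)\le3\sum_{T:\ e(T)\le t}\Prob\big(T\subset G_p\text{ and }\ex(f(T)\cap G_p,H)\ge m/4\big).
\]
\end{prop}

\begin{proof}
Let $\cG$ be the $s$-graph of copies of $H$ in $K_n^{(r)}$. Take $M=\lceil C'\log(2N/R)\rceil$ for a large constant $C'$, and put
\[
u=\big\lceil m_0M^{-(s-2)/(s-1)}\big\rceil,\qquad t=(s+1)Mu .
\]
Then $u\ge m_0/\log n$ and $M^{s-2}u^{s-1}\ge m_0^{s-1}$. So Lemma~\ref{lem:sample} gives \eqref{eq:hyp} with a constant $K$ that does not depend on $C'$. We may assume that the event $\ex(G_p,H)\ge m$ has positive probability. Condition on it, let $I$ be an $H$-free subgraph of $G_p$ with $m$ edges chosen by a fixed rule, and apply Theorem~\ref{thm:container}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(a)]
By Proposition~\ref{prop:lower}, only the upper bound remains. We may assume that $\e<\beta$. Let $\omega=p/p_0$, $\kappa=\e/(2\beta)$ and $R=\lceil N\omega^{-1-\kappa}\rceil$. Since $\omega^{1+\kappa}\le n^{\beta-\e/2}$, Proposition~\ref{prop:reduce} applies. It gives $t=O(m_0(\log\omega)^{1/(s-1)})$, and we have $pR\le2m_0\omega^{-\kappa}$.

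Let $m=8Lt$, where $L\ge\max\{1/\kappa,32e^3\}$ is a fixed integer. The event indexed by $T$ in Proposition~\ref{prop:reduce} implies that $T\subset G_p$ and that $G_p$ has at least $Lt$ edges in $f(T)\setminus T$. These two events are independent. As $pN\le\omega m_0\le\omega t$, the estimate \eqref{eq:sum} gives
\[
\Prob\big(\ex(G_p,H)\ge m\big)\le3(e\omega)^t\Big(\frac{16e\,pR}{Lt}\Big)^{Lt}\le3(e\omega)^t\Big(\frac{32e}{L\omega^\kappa}\Big)^{Lt}\le3e^{-t}=o(1).\qedhere
\]
\end{proof}

For part (b) we continue inside each container by the usual iteration. The next lemma records the outcome, and is proved in the appendix.

\begin{lemma}\label{lem:iterate}
Under the hypothesis of Theorem~\ref{thm:transfer}(b), there is
\[
Y=O\big(p^{1-1/\gamma}n^\alpha+m_0\log n\log\log n\big)
\]
such that $\Prob(\ex(U\cap G_p,H)\ge x)\le e^{4Y-x}$ for all $x$ and all $r$-graphs $U$ on $[n]$ with at most $n^{r-\beta}(\log n)^{D+1}$ edges.
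\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(b)]
We have $\beta\le\lambda$, since $p_1\le1$. By the definition of $p_1$,
\[
n^{r-\beta}=m_0/p_1=n^\alpha(n^\alpha/m_0)^{1/(\gamma-1)}\ge n^\alpha .
\]
Hence, if $e(G)=kn^\alpha$, then $k^{-\gamma}\le m_0/e(G)$ exactly when $e(G)\ge n^{r-\beta}$. In particular the hypothesis of (a) holds.

Apply Proposition~\ref{prop:reduce} with $R=\lceil n^{r-\beta}(\log n)^D\rceil$, so that $t=O(m_0(\log n)^{1/(s-1)})$. There are at most $n^{rt}$ choices for $T$. Take $m=\lceil16Y+8rt\log n\rceil$. By Lemma~\ref{lem:iterate},
\[
\Prob\big(\ex(G_p,H)\ge m\big)\le3n^{rt}e^{4Y-m/4}=o(1),
\]
and $m$ has the required order.
\end{proof}

\subsection{Sidorenko hypergraphs}
\begin{proof}[Proof of Corollary~\ref{cor:sidorenko}]
Suppose that $H$ is not Sidorenko. Since $\lambda<r$, the main theorem of \cite{NS} gives $c'>0$ such that w.h.p.\ $\ex(G_p,H)\ge m_0n^{-o(1)}(p/p_0)^{c'}$ for all $p\ge p_0$. So \eqref{eq:law} fails at $p=p_0n^c$ for every small $c>0$.

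Now let $H$ be Sidorenko. We check the hypothesis of Theorem~\ref{thm:transfer}(a) with $\beta=\min\{\lambda,1/(2s),\eta/s\}$. Let $e(G)=\rho n^r\ge Cn^{r-\beta}$ with $C$ large, which forces $n$ to be large. At most $h^2n^{h-1}$ homomorphisms from $H$ are not injective. So every subgraph of $G$ with at least $e(G)/2$ edges contains at least $Z=\lceil\rho^sn^h/(2h!)\rceil$ copies of $H$. Note that $Z/e(G)=\Theta((e(G)/m_0)^{s-1})=\Omega(1)$.

Build a family $\cH$ of $Z$ copies one at a time, always avoiding the edges that already lie in at least $2sZ/e(G)$ chosen copies. There are at most $e(G)/2$ such edges, so this is possible. The resulting family satisfies the required bounds for $|\si|=1$ and $|\si|=s$. For $2\le|\si|<s$, we use \eqref{eq:eta}, $\rho^{s-1}\ge n^{-\eta}$ and $p_0\le m_0/e(G)$ to get
\[
d_\cH(\si)=O(n^{h-v(\si)})=O\big(n^{h-r-\eta}p_0^{|\si|-1}\big)=O\bigg(\frac Z{e(G)}\Big(\frac{m_0}{e(G)}\Big)^{|\si|-1}\bigg).\qedhere
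\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.
\bibitem{BR} G.~R. Blakley and P.~Roy, \emph{A H\"older type inequality for symmetric matrices with nonnegative entries}, Proc. Amer. Math. Soc. 16 (1965), 1244--1245.
\bibitem{CS} M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container lemma}, preprint, 2024.
\bibitem{CJL} D.~Conlon, O.~Janzer and J.~Lee, \emph{More on the extremal number of subdivisions}, Combinatorica 41 (2021), 465--494.
\bibitem{CKLL} D.~Conlon, J.~H. Kim, C.~Lee and J.~Lee, \emph{Some advances on Sidorenko's conjecture}, J. Lond. Math. Soc. 98 (2018), 593--608.
\bibitem{CT} J.~Corsten and T.~Tran, \emph{Balanced supersaturation for some degenerate hypergraphs}, J. Graph Theory 97 (2021), 600--623; arXiv:1707.03788.
\bibitem{DLR} R.~A. Duke, H.~Lefmann and V.~R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms 6 (1995), 209--212.
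\bibitem{ES} P.~Erd\H os and M.~Simonovits, \emph{Some extremal problems in graph theory}, Combinatorial Theory and its Applications I, North-Holland, 1970, 377--390.
\bibitem{FS} R.~J. Faudree and M.~Simonovits, \emph{On a class of degenerate extremal graph problems}, Combinatorica 3 (1983), 83--93.
\bibitem{FMS} A.~Ferber, G.~McKinley and W.~Samotij, \emph{Supersaturated sparse graphs and hypergraphs}, Int. Math. Res. Not. (2020), 378--402.
\bibitem{Furedi} Z.~F\"uredi, \emph{Random Ramsey graphs for the four-cycle}, Discrete Math. 126 (1994), 407--410.
\bibitem{JL} T.~Jiang and S.~Longbrake, \emph{Balanced supersaturation and Tur\'an numbers in random graphs}, Adv. Comb. 2024:3.
\bibitem{KKS} Y.~Kohayakawa, B.~Kreuter and A.~Steger, \emph{An extremal problem for random graphs and the number of graphs with large even-girth}, Combinatorica 18 (1998), 101--120.
\bibitem{KLRS} Y.~Kohayakawa, S.~J. Lee, V.~R\"odl and W.~Samotij, \emph{The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers}, Random Structures Algorithms 46 (2015), 1--25.
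\bibitem{McS} G.~McKinley and S.~Spiro, \emph{The random Tur\'an problem for theta graphs}, arXiv:2305.16550.
\bibitem{MS} R.~Morris and D.~Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. 298 (2016), 534--580.
\bibitem{Nen} R.~Nenadov, \emph{Probabilistic hypergraph containers}, arXiv:2111.06363.
\bibitem{NP} R.~Nenadov and H.~T. Pham, \emph{Short proof of the hypergraph container theorem}, arXiv:2408.08514.
\bibitem{NS} J.~Nie and S.~Spiro, \emph{Sidorenko hypergraphs and random Tur\'an numbers}, arXiv:2309.12873.
\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.
\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.
\bibitem{Spiro} S.~Spiro, \emph{Random polynomial graphs for random Tur\'an problems}, arXiv:2212.08050.
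\bibitem{SV} S.~Spiro and J.~Verstra\"ete, \emph{Relative Tur\'an problems for uniform hypergraphs}, arXiv:2009.02416.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:iterate}}
The calculation follows \cite[Section~6]{MS}. We use the container lemma in the following form.

\begin{thm}[{\cite[Proposition~3.1]{BMS}}]\label{thm:BMS}
For all $s$ and $C$ there is $\delta>0$ such that the following holds. Let $0<\tau<1$, and let $\cH$ be a non-empty $s$-graph on $V$ with $d_\cH(S)\le C\tau^{|S|-1}|\cH|/|V|$ whenever $1\le|S|\le s$. Then there are a family $\mathcal S$ of subsets of $V$, each of size at most $s\tau|V|$, and sets $g(S)\subset V$ of size at most $(1-\delta)|V|$ for $S\in\mathcal S$, such that every independent set $I$ satisfies $S\subset I\subset S\cup g(S)$ for some $S\in\mathcal S$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:iterate}]
Let $k_*=2Cp^{-1/\gamma}$. We build a rooted tree of $r$-graphs with root $U$. A node $G$ with $e(G)=kn^\alpha$ is a leaf if $k\le k_*$. Otherwise apply Theorem~\ref{thm:BMS} to the balanced family in $G$, with $\tau=\max\{k^{-\gamma},m_0/e(G)\}<1$. For each $S\in\mathcal S$, give $G$ the child $g(S)\setminus S$ with label $S$.

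The labels on the path to a leaf $L$ are disjoint from each other and from $L$. Let $S_L$ be their union. Every $H$-free $I\subset U$ satisfies $S_L\subset I\subset S_L\cup L$ for some leaf $L$.

Define the \emph{cost} of an internal node $G$ to be
\[
c(G)=s\tau e(G)\big(1+\log\max\{1,p/\tau\}\big).
\]
The labels of its children have size at most $c(G)$, and by \eqref{eq:sum} they satisfy $\sum_Sp^{|S|}\le e^{c(G)}$.

Consider a path from the root to a leaf. The number of edges falls by a factor $1-\delta$ or more at each step. So the path has $O(\log\log n)$ nodes with at least $n^{r-\beta}$ edges. At these nodes $\tau e(G)=m_0$, and the cost is $O(m_0\log n)$. At every other internal node $\tau=k^{-\gamma}$. Writing $k=yk_*$ with $y\ge1$, the cost there is
\[
sk^{1-\gamma}n^\alpha\big(1+\gamma\log(2Cy)\big)=O\big(p^{1-1/\gamma}n^\alpha\,y^{(1-\gamma)/2}\big).
\]
The values of $y$ along the path are geometrically spaced, so these costs sum to $O(p^{1-1/\gamma}n^\alpha)$.

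Hence there is $Y$ of the stated order such that every path has total cost at most $Y$, and every leaf has $p\,e(L)\le pk_*n^\alpha\le Y$. In particular $|S_L|\le Y$ for every leaf. Induction on the tree gives $\sum_Lp^{|S_L|}\le e^Y$.

If $\ex(U\cap G_p,H)\ge x$, then for some leaf $L$ we have $S_L\subset G_p$ and $e(L\cap G_p)\ge x-Y$. These two events are independent, and $\E\exp(e(L\cap G_p))\le e^{2Y}$. By Markov's inequality and the union bound, the probability in question is at most $e^Y\cdot e^{2Y-(x-Y)}=e^{4Y-x}$.
\end{proof}

\end{document}
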